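\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\newtheorem{hypothesis}{Hypothesis}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\sV}{\mathsf{V}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sW}{\mathsf{W}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\GL}{\mathsf{GL}}
\newcommand{\GV}{\sG\ltimes\sV}
\newcommand{\tB}{\mathtt{B}}
\newcommand{\tL}{\mathtt{L}}
\newcommand{\tM}{\mathtt{M}}
\newcommand{\tR}{\mathtt{R}}
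\newcommand{\tAd}{\mathtt{Ad}}
\newcommand{\tJd}{\mathtt{Jd}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fa}{\mathfrak{a}}
\DeclareMathOperator{\tr}{tr}

\title[Isospectrality via invariant affine subspaces]{Isospectrality of Margulis--Smilga spacetimes via invariant affine subspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\mathsf{G}$ be a real split semisimple group with trivial center, acting faithfully and irreducibly on a vector space $\mathsf{V}$ with zero as a weight. When the action preserves a non-degenerate quadratic form, Ghosh proved that a Zariski dense representation into $\mathsf{G}\ltimes\mathsf{V}$ with loxodromic linear part is determined, up to affine conjugacy, by the norms of its Margulis invariants.

We give a short proof, in which the graph of the conjugacy appears as an invariant affine subspace of $\mathsf{V}\oplus\mathsf{V}$. The proof needs no invariant form: the norm can be replaced by any non-constant polynomial in the Margulis invariant.
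\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The Margulis invariant is a substitute for translation length in affine geometry. It was introduced to construct proper affine actions of free groups \cite{Mar}, and vector valued versions serve the same purpose in higher dimension \cite{Smi}. Ghosh \cite{Gho} showed, for a large class of affine groups, that the marked spectrum of these invariants determines a representation. The purpose of this article is to give a simpler proof of his theorem.

\smallskip
\paragraph{\textbf{Objects of study}}

Let $\sG\subset\GL(\sV)$ be a real split semisimple group. An element $(g,X)$ of $\GV$ acts on $\sV$ by $v\mapsto gv+X$, and $\tL(g,X):=g$ is its \emph{linear part}. If $g$ is loxodromic, we may conjugate it into a fixed maximal torus, in the position prescribed by a Weyl chamber. The component of the conjugated vector $X$ in the zero weight space $\sV^0$ is the \emph{Margulis invariant} $\tM(g,X)$ (see Definition \ref{def.M}).

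Let $\varphi$ be a function on $\sV^0$. Two homomorphisms $\rho_1,\rho_2:\Gamma\to\GV$ will be called \emph{$\varphi$-isospectral} if
\[
\varphi(\tM(\rho_1(\gamma)))=\varphi(\tM(\rho_2(\gamma)))\quad\text{for all }\gamma\in\Gamma\setminus\{e\}.
\]
If $\sG$ preserves a non-degenerate symmetric bilinear form $\tB$, we write $\tB(v)=\tB(v,v)$ and call $\tB(\tM(g,X))$ the \emph{normed Margulis invariant}.

\smallskip
\paragraph{\textbf{Statements of main results}}

Our standing assumptions are those of \cite{Gho}, except that $\Gamma$ need not be finitely generated.

\begin{hypothesis}\label{hyp.1}
The group $\sG$ consists of the real points of a Zariski connected, split, semisimple real algebraic group with trivial center. The space $\sV$ is real, with $2\leq\dim\sV<\infty$. The representation $\tR:\sG\to\GL(\sV)$ is algebraic, faithful and irreducible, and $\sV^0\neq0$.
\end{hypothesis}

We identify $\sG$ with the Zariski closed subgroup $\tR(\sG)$ of $\GL(\sV)$.

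\begin{hypothesis}\label{hyp.2}
The homomorphism $\rho:\Gamma\to\GV$ is such that $\tL\rho(\Gamma)$ is Zariski dense in $\sG$ and $\tL\rho(\gamma)$ is loxodromic for every $\gamma\neq e$.
\end{hypothesis}

Linear parts with values in the identity component of $\sG$, for instance in $\mathsf{PSL}(n,\R)\subset\mathsf{PGL}(n,\R)$, are a special case. The main theorem of \cite{Gho} (Theorem 3 there; we use the numbering of the arXiv version) is the following.

\begin{mainthm}[Ghosh; see Corollary \ref{cor.norm}]\label{thm.A}
Assume Hypothesis \ref{hyp.1}, and that $\sG$ preserves a non-degenerate symmetric bilinear form. Let $\rho_1,\rho_2$ satisfy Hypothesis \ref{hyp.2}, with $\rho_1(\Gamma)$ Zariski dense in $\GV$. If $\rho_1$ and $\rho_2$ have the same normed Margulis invariants, then they are conjugate in $\GL(\sV)\ltimes\sV$.
\end{mainthm}

We prove it in a stronger form, at no extra cost.

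\begin{mainthm}[see Theorem \ref{thm.main}]\label{thm.B}
Assume Hypothesis \ref{hyp.1}, and let $\varphi:\sV^0\to\R$ be a non-constant polynomial. If $\rho_1,\rho_2$ satisfy Hypothesis \ref{hyp.2} and are $\varphi$-isospectral, then either each of them has a global fixed point in $\sV$, or they are conjugate in $\GL(\sV)\ltimes\sV$.
\end{mainthm}

The other results in the introduction of \cite{Gho} are also recovered. Theorem 5 there, on vanishing spectra, is Corollary \ref{cor.zero}. Theorem 2, on equal linear parts, and Theorem 1, on Jordan--Margulis invariants, are Corollary \ref{cor.lin}.

\smallskip
\paragraph{\textbf{Comparison with previous papers}}

Isospectral rigidity was proved in dimension three by Drumm--Goldman \cite{DG}, for a fixed linear part, and by Charette--Drumm \cite{CD}. Kim \cite{Kim} treated higher dimensional Margulis spacetimes by studying the Zariski closure $\sH$ of $(\rho_1,\rho_2)(\Gamma)$. This is also the starting point of \cite{Gho}, and of our proof.

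Ghosh observed that $\tM$ is not a rational function, so that a relation between Margulis invariants does not obviously pass to $\sH$. His proof constructs a rational formula for $\tB(\tM)$, classifies the normal subgroups of $\GV$, and goes through the cases of Goursat's lemma to show that $\sH$ is the graph of a continuous automorphism. It then determines the continuous automorphisms of $\GV$. The later finite step version \cite{Gho2} also relies on Goursat's lemma and on this classification. We replace these steps by two observations.
\begin{enumerate}
\item The function $\tM$ is semialgebraic, by its very definition. So isospectrality persists on a non-empty open subset of $\sH$, and an open subset is all that is needed.
\item The group $\sH$ preserves an affine subspace of $\sV\oplus\sV$ and contains all translations parallel to it. By (1), it cannot contain all translations of one factor. Irreducibility then forces the subspace to be a point or the graph of an affine conjugacy.
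\end{enumerate}
In particular we never have to describe the linear part of $\sH$, and it makes no difference whether $\sG$ is simple. Apart from elementary Lie theory, the proof uses Whitehead's first lemma, which \cite{Gho} uses too, and the basic properties of semialgebraic sets.

Several ingredients have precedents. Proposition \ref{prop.trans} extends \cite[Proposition 3.1.2]{Gho} from one representation to several, and the use of Whitehead's lemma in it is taken from there. Recognizing an invariant subspace of a direct sum as a graph is a classical argument, akin to Schur's lemma; for direct sums of affine isometric actions on Hilbert spaces, see Bekka--Pillon--Valette \cite{BPV}. For \emph{linear} $\varphi$, Theorem \ref{thm.B} and Corollary \ref{cor.zero} are close to results of Sambarino \cite{Sam}. He shows, by dynamical methods and for certain reducible $\sV$ as well, that the cone spanned by the Margulis invariants has non-empty interior.

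\section*{Outline of the article}

Section \ref{sec.prelim} contains the definitions and the classical results that we quote. The two observations above are proved in Section \ref{sec.semi} and Section \ref{sec.trans}, and are combined in Section \ref{sec.gen}. This completes the proof of Theorems \ref{thm.A} and \ref{thm.B}. Sections \ref{sec.zero} and \ref{sec.appli} draw consequences. The appendix is needed only for the statement on Jordan--Margulis invariants. Hypothesis \ref{hyp.1} is in force throughout.

\section{Preliminaries}\label{sec.prelim}

This section fixes notation and states the textbook facts used later. Topological terms refer to the Euclidean topology unless we say ``Zariski''.

\subsection{Margulis invariant}

Let $\sT\subset\sG$ be the group of real points of a split maximal torus, and let $\fa\subset\fg$ be the corresponding Lie algebras. Choose a system of positive roots, regarded as characters of $\sT$, and put
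\[
\sT^{++}:=\{t\in\sT\mid \alpha(t)^2>1\text{ for every positive root }\alpha\}.
\]
An element $g\in\sG$ is \emph{loxodromic} if $h^{-1}gh\in\sT^{++}$ for some $h\in\sG$. This $h$ is unique up to right multiplication by $\sT$. Indeed, an element that conjugates one point of $\sT^{++}$ to another normalizes both the positive and the negative Borel subalgebra, and so lies in $\sT$.

Write $\sV=\sV^0\oplus\sV^{\neq0}$, where $\sV^0$ is the space of $\sT$-fixed vectors and $\sV^{\neq0}$ is the sum of the other weight spaces. The projection $\pi_0:\sV\to\sV^0$ satisfies $\pi_0\circ t=\pi_0$ for $t\in\sT$. Hence the following does not depend on $h$.

\begin{definition}\label{def.M}
For $(g,X)\in\GV$ and $h\in\sG$ with $h^{-1}gh\in\sT^{++}$, set
\[
\tM(g,X):=\pi_0(h^{-1}X).
\]
\end{definition}

This is the definition of \cite[Section 2.3]{Gho}, in whose notation $\sT=\mathsf{MA}$ and $\sT^{++}=\mathsf{M}\exp(\fa^{++})$. Note that, for each loxodromic $g$,
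\begin{equation}\label{eq.onto}
\tM(g,\cdot):\sV\to\sV^0\ \text{ is linear and onto.}
\end{equation}

\subsection{Two classical results}

A subset of $\R^n$ is \emph{semialgebraic} if it is a finite union of sets defined by finitely many polynomial equations and inequalities.

\begin{theorem}[see {\cite[Theorems 2.2.1, 2.3.6 and Section 2.8]{BCR}}]\label{thm.sa}
Let $\sS\subset\R^n$ be semialgebraic.
\begin{enumerate}
\item \textup{(Tarski--Seidenberg)} The image of $\sS$ under a coordinate projection is semialgebraic.
\item The set $\sS$ is a finite union of semialgebraic sets homeomorphic to open cubes. The largest dimension of these cubes is the dimension of the Zariski closure of $\sS$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Whitehead's first lemma, see {\cite[Corollary 7.8.10]{Wei}}]\label{thm.wh}
Let $\fl$ be a real semisimple Lie algebra and $U$ a finite dimensional $\fl$-module. If $c:\fl\to U$ is linear and $c([x,y])=xc(y)-yc(x)$ for all $x,y\in\fl$, then there is $q\in U$ with $xq+c(x)=0$ for all $x\in\fl$.
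\end{theorem}

\section{Semialgebraicity}\label{sec.semi}

In this section we extend isospectrality from $\Gamma$ to an open subset of the Zariski closure. We regard $\sG$, $\GV$ and their products as Zariski closed subgroups of some $\mathsf{SL}(N,\R)$, in the usual way.

\begin{lemma}\label{lem.int}
A Zariski closed subgroup $\sH$ of $\mathsf{SL}(N,\R)$ is a Lie group with finitely many components. Every Zariski dense semialgebraic subset of $\sH$ has non-empty interior in $\sH$.
\end{lemma}
\begin{proof}
Being closed, $\sH$ is a Lie group. By Theorem \ref{thm.sa}(2), it is a finite union of cubes, and the given subset contains a cube of dimension $\dim\sH$. Such a cube is open in $\sH$, by invariance of domain.
\end{proof}

\begin{proposition}\label{prop.open}
Let $\varphi$ be a polynomial on $\sV^0$. Let $\rho_1,\rho_2$ satisfy Hypothesis \ref{hyp.2} and be $\varphi$-isospectral, and let $\sH$ be the Zariski closure of $(\rho_1,\rho_2)(\Gamma)$ in $(\GV)^2$. Then
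\[
\sS:=\{(a_1,a_2)\in\sH\mid \tL a_1,\tL a_2\text{ are loxodromic and }\varphi(\tM(a_1))=\varphi(\tM(a_2))\}
\]
has non-empty interior in $\sH$.
\end{proposition}
\begin{proof}
The set $\sS$ is the projection to $\sH$ of the set of all
\[
\big((g_1,X_1),(g_2,X_2),h_1,h_2\big)\in\sH\times\sG\times\sG
\]
with $h_i^{-1}g_ih_i\in\sT^{++}$ and $\varphi(\pi_0(h_1^{-1}X_1))=\varphi(\pi_0(h_2^{-1}X_2))$. So it is semialgebraic. As $\sS\cup\{e\}$ contains $(\rho_1,\rho_2)(\Gamma)$, it has non-empty interior by Lemma \ref{lem.int}. So does $\sS$, because an infinite Lie group with finitely many components has no isolated point.
\end{proof}

\section{Isospectral rigidity}\label{sec.rigid}

In this section we find the invariant affine subspace and show that it is a graph. We use repeatedly that a linear subspace which is stable under a group is stable under its Zariski closure. In particular, under Hypothesis \ref{hyp.2} the group $\tL\rho(\Gamma)$ acts irreducibly on $\sV$.

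\subsection{Translations}\label{sec.trans}

The next statement does not involve Margulis invariants. We need it for $k=2$, and later for $k=1$.

\begin{proposition}\label{prop.trans}
Let $\rho_1,\dots,\rho_k$ satisfy Hypothesis \ref{hyp.2}, and let $\sH$ be the Zariski closure of $(\rho_1,\dots,\rho_k)(\Gamma)$ in $(\GV)^k=\sG^k\ltimes\sV^k$. There are a point $p\in\sV^k$ and a linear subspace $\sW\subset\sV^k$ such that $\sH$ preserves $p+\sW$ and contains the translations by all vectors of $\sW$.
\end{proposition}
\begin{proof}
Let $\fh\subset\fg^k\ltimes\sV^k$ be the Lie algebra of $\sH$. Let $\sW=\fh\cap\sV^k$ and $\fl\subset\fg^k$ be the kernel and the image of the projection $\fh\to\fg^k$. Both are stable under the linear parts of $\sH$, so $\sH$ acts affinely on $\sV^k/\sW$. Exponentiating, we see that $\sH$ contains the translations by $\sW$.

The $i$-th projection of the radical of $\fl$ is a solvable subalgebra of $\fg$. It is stable under $\tAd(\tL\rho_i(\Gamma))$, hence is an ideal, hence is zero. Thus $\fl$ is semisimple.

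For $(x,v)\in\fh$ put $c(x):=v+\sW$. This defines a linear map $c:\fl\to\sV^k/\sW$, and Theorem \ref{thm.wh} applies to it because $[(x,v),(y,w)]=([x,y],xw-yv)$. We get a point $q\in\sV^k/\sW$ at which all the vector fields $z\mapsto xz+c(x)$ vanish. That is, the identity component of $\sH$ fixes $q$. The orbit $\sH q$ is therefore finite, and $\sH$ fixes its barycenter. This barycenter is the required coset $p+\sW$.
\end{proof}

\subsection{General case}\label{sec.gen}

We can now prove the main results.

\begin{theorem}[refer to Theorem \ref{thm.B}]\label{thm.main}
Let $\varphi:\sV^0\to\R$ be a non-constant polynomial, and let $\rho_1,\rho_2$ satisfy Hypothesis \ref{hyp.2} and be $\varphi$-isospectral. Then at least one of the following holds:
\begin{enumerate}
\item each of $\rho_1$ and $\rho_2$ has a global fixed point;
\item $\rho_2=F\rho_1F^{-1}$ for some $F=(A,Y)\in\GL(\sV)\ltimes\sV$.
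\end{enumerate}
In case \textup{(2)}, $A$ normalizes $\sG$, and it centralizes $\sG$ if $\tL\rho_1=\tL\rho_2$.
\end{theorem}
\begin{proof}
Take $\sH$ and $\sS$ from Proposition \ref{prop.open}, and $p+\sW\subset\sV\oplus\sV$ from Proposition \ref{prop.trans}. The subspace $\sW$ is stable under $(\tL\rho_1,\tL\rho_2)(\Gamma)$.

$\diamond$ \emph{Both projections $\sW\to\sV$ are injective.} Suppose that $\sW\cap(\sV\oplus0)\neq0$. By irreducibility $\sW\supset\sV\oplus0$. Let $((g,X),b)$ be an interior point of $\sS$. Its translate $((g,X+w),b)$ lies in $\sH$ for all $w\in\sV$, and hence in $\sS$ for all small $w$. Thus
\[
\varphi(\tM(g,X+w))=\varphi(\tM(b))\quad\text{for all small }w\in\sV.
\]
By \eqref{eq.onto}, $\varphi$ is constant on a non-empty open subset of $\sV^0$, a contradiction. In the same way $\sW\cap(0\oplus\sV)=0$.

$\diamond$ \emph{The subspace $p+\sW$ is a point or a graph.} If $\sW=0$, then $\sH$ fixes $p$, and (1) holds. Otherwise each projection $\sW\to\sV$ has a non-zero invariant image, and so is bijective. Then $p+\sW$ is the graph of an affine bijection $F=(A,Y)$ of $\sV$. The invariance of this graph says that $F(\rho_1(\gamma)v)=\rho_2(\gamma)F(v)$ for all $\gamma$ and $v$, which is (2).

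Finally $A\,\tL\rho_1(\gamma)A^{-1}=\tL\rho_2(\gamma)$ for all $\gamma$, and the last assertion follows by taking Zariski closures.
\end{proof}

\begin{corollary}[refer to Theorem \ref{thm.A}]\label{cor.norm}
Let $\sG$ preserve a non-degenerate symmetric bilinear form $\tB$, and let $\rho_1,\rho_2$ satisfy Hypothesis \ref{hyp.2} and have the same normed Margulis invariants. Then the conclusion of Theorem \ref{thm.main} holds. If $\rho_1(\Gamma)$ is Zariski dense in $\GV$, then case \textup{(2)} occurs.
\end{corollary}
\begin{proof}
Since $\tB$ is $\sT$-invariant, $\sV^0$ is orthogonal to $\sV^{\neq0}$. Hence $\tB$ is non-degenerate on $\sV^0\neq0$, and $\varphi(v)=\tB(v)$ is a non-constant polynomial on $\sV^0$. The stabilizer of a point is a proper Zariski closed subgroup of $\GV$, so Zariski density excludes case (1).
\end{proof}

This corollary also contains the more detailed form of Ghosh's theorem, \cite[Theorem 3.2.6]{Gho}.

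\subsection{Zero spectrum}\label{sec.zero}

In \cite{Gho} the vanishing of the spectrum is studied first, and is an input to the general case. Here it is a special case.

\begin{corollary}\label{cor.zero}
Let $\rho$ satisfy Hypothesis \ref{hyp.2}, and let $\varphi$ be a non-zero polynomial on $\sV^0$ with $\varphi(0)=0$, for instance $\tB$ when it exists. The following are equivalent:
\begin{enumerate}
\item $\rho$ has a global fixed point;
\item $\rho$ is conjugate in $\GV$ to $(\tL\rho,0)$;
\item $\tM(\rho(\gamma))=0$ for all $\gamma\neq e$;
\item $\varphi(\tM(\rho(\gamma)))=0$ for all $\gamma\neq e$;
\item $\rho(\Gamma)$ is not Zariski dense in $\GV$.
\end{enumerate}
\end{corollary}
\begin{proof}
Translating the fixed point to the origin shows that (1) is equivalent to (2). If $(g,X)$ fixes $Y$ and $t=h^{-1}gh\in\sT^{++}$, then $X=Y-gY$ and $\tM(g,X)=\pi_0(h^{-1}Y-th^{-1}Y)=0$. So (1) implies (3), which implies (4). If (4) holds, then $\rho$ and $(\tL\rho,0)$ are $\varphi$-isospectral, and either case of Theorem \ref{thm.main} gives (1).

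We have already seen that (1) implies (5). Conversely, apply Proposition \ref{prop.trans} with $k=1$. If (1) fails, then $\sW\neq0$, so $\sW=\sV$. Then $\sH$ contains all translations. Hence it contains $(\tL\rho,0)(\Gamma)$ and its Zariski closure $\sG$, and (5) fails.
\end{proof}

\section{Applications}\label{sec.appli}

In this section we return to the manifolds that motivate the theorem, and then to the cases where the conjugacy is inner.

Following \cite{Gho}, let $\Gamma$ be a finitely generated non-abelian free group, and let $\rho$ satisfy Hypothesis \ref{hyp.2} and act freely and properly discontinuously on $\sV$. The quotient $\rho(\Gamma)\backslash\sV$ is a \emph{Margulis--Smilga manifold}. It is a \emph{Margulis--Smilga spacetime} if $\tR$ is isomorphic to its dual.

\begin{corollary}
Let $\rho_1,\rho_2$ define Margulis--Smilga manifolds. If they have the same Margulis invariants, or merely are $\varphi$-isospectral for one non-constant polynomial $\varphi$, then they are conjugate in $\GL(\sV)\ltimes\sV$.
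\end{corollary}
\begin{proof}
A free action of $\Gamma$ has no global fixed point, so case (2) of Theorem \ref{thm.main} holds.
\end{proof}

For spacetimes with the same Margulis invariants, this is proved in \cite[Section 4]{Gho}. For other manifolds, that paper assumes in addition that the linear parts, or their Jordan projections, agree. Under these assumptions the conjugacy can be taken in $\GV$, as we now check.

Since $\sT\cong(\R^\times)^r$, the square of an element of $\sT$ lies in $\exp\fa$. The \emph{Jordan projection} $\tJd(g)\in\fa$ of a loxodromic element $g$ is given by $(h^{-1}gh)^2=\exp(2\,\tJd(g))$, where $h^{-1}gh\in\sT^{++}$.

\begin{corollary}\label{cor.lin}
Let $\rho_1,\rho_2$ satisfy Hypothesis \ref{hyp.2} and have the same Margulis invariants.
\begin{enumerate}
\item If $\tL\rho_1=\tL\rho_2$, then $\rho_1$ and $\rho_2$ are conjugate by a translation.
\item If $\tJd(\tL\rho_1(\gamma))=\tJd(\tL\rho_2(\gamma))$ for all $\gamma\neq e$, then $\rho_1$ and $\rho_2$ are conjugate in $\GV$.
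\end{enumerate}
\end{corollary}
\begin{proof}
Both reductions are those of \cite{Gho}. For (1), write $\rho_i=(\ell,u_i)$. The homomorphism $(\ell,u_1-u_2)$ has zero spectrum by \eqref{eq.onto}, so it fixes a point $Y$ by Corollary \ref{cor.zero}. Then $u_1(\gamma)-u_2(\gamma)=Y-\ell(\gamma)Y$, that is, $\rho_1=(e,Y)\rho_2(e,Y)^{-1}$.

For (2), the linear parts are conjugate in $\sG$ by Proposition \ref{prop.linear}. Conjugation by $\sG$ preserves $\tM$, by Definition \ref{def.M}, so (1) applies.
\end{proof}

\appendix
\section{Linear parts}

The following statement is a form of the marked length rigidity of Dal'Bo--Kim \cite{DK}, which \cite{Gho} quotes at this point. We include a proof for split groups, so that Corollary \ref{cor.lin}(2) is self-contained as well. Here it matters that $\sG$ is the full group of real points.

\begin{proposition}\label{prop.linear}
Let $\ell_1,\ell_2:\Gamma\to\sG$ have Zariski dense images. Suppose that, for all $\gamma\neq e$, the elements $\ell_1(\gamma)$ and $\ell_2(\gamma)$ are loxodromic with the same Jordan projection. Then $\ell_1$ and $\ell_2$ are conjugate in $\sG$.
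\end{proposition}
\begin{proof}
Let $\sH\subset\sG\times\sG$ be the Zariski closure of $(\ell_1,\ell_2)(\Gamma)$, with Lie algebra $\fh$. The squares of $\ell_1(\gamma)$ and $\ell_2(\gamma)$ are conjugate. So, for every algebraic representation $\tau$ of $\sG$, the identity $\tr\tau(g_1^2)=\tr\tau(g_2^2)$ holds on $\sH$. In particular,
\begin{equation}\label{eq.char}
\tr\tau(\exp x_1)=\tr\tau(\exp x_2)\quad\text{for all }(x_1,x_2)\in\fh.
\end{equation}

Each projection of $\sH$ is semialgebraic and Zariski dense in $\sG$, so it has non-empty interior by Lemma \ref{lem.int}. Hence both projections $\fh\to\fg$ are onto. The quadratic term of \eqref{eq.char} for $\tau=\tAd$ shows that they pull back the Killing form to the same form on $\fh$. The kernel of this form is the kernel of either projection, and so is zero. Thus $\fh$ is the graph of an automorphism $\sigma$ of $\fg$. As $\sH$ normalizes $\fh$, we have $\sigma\,\tAd(\ell_1(\gamma))=\tAd(\ell_2(\gamma))\,\sigma$ for all $\gamma$.

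Since $\sG$ is split and adjoint, every automorphism of $\fg$ is of the form $\tAd(g)\delta$, where $g\in\sG$ and $\delta$ is the automorphism attached, by a fixed pinning, to a symmetry of the Dynkin diagram \cite[Chapter VIII, \S5]{Bou}. Write $\sigma$ in this way. By \eqref{eq.char}, $\delta$ permutes the weights of every irreducible $\tau$. It also permutes the simple roots, so it fixes the highest weight of $\tau$. These highest weights span $\fa^*$, whence $\delta$ is the identity. As $\tAd$ is injective, $\ell_2=g\ell_1g^{-1}$.
\end{proof}

\begin{thebibliography}{BCR98}

\bibitem[BPV16]{BPV}
B.~Bekka, T.~Pillon and A.~Valette, \emph{Irreducible affine isometric actions on Hilbert spaces}, M\"unster J. Math. \textbf{9} (2016), 1--34.

\bibitem[BCR98]{BCR}
J.~Bochnak, M.~Coste and M.-F.~Roy, \emph{Real algebraic geometry}, Ergeb. Math. Grenzgeb. (3), vol.~36, Springer, 1998.

\bibitem[Bou05]{Bou}
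N.~Bourbaki, \emph{Lie groups and Lie algebras, Chapters 7--9}, Springer, 2005.

\bibitem[CD04]{CD}
V.~Charette and T.~Drumm, \emph{Strong marked isospectrality of affine Lorentzian groups}, J. Differential Geom. \textbf{66} (2004), 437--452.

\bibitem[DK02]{DK}
F.~Dal'Bo and I.~Kim, \emph{Marked length rigidity for symmetric spaces}, Comment. Math. Helv. \textbf{77} (2002), 399--407.

\bibitem[DG01]{DG}
T.~A.~Drumm and W.~M.~Goldman, \emph{Isospectrality of flat Lorentz 3-manifolds}, J. Differential Geom. \textbf{58} (2001), 457--465.

\bibitem[Gho21]{Gho2}
S.~Ghosh, \emph{Finite step rigidity of Hitchin representations and special Margulis--Smilga spacetimes}, arXiv:2107.01626.

\bibitem[Gho26]{Gho}
S.~Ghosh, \emph{Isospectrality of Margulis--Smilga spacetimes for irreducible representations of real split semisimple Lie groups}, Algebr. Geom. Topol. \textbf{26} (2026), 411--436; arXiv:2009.12746.

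\bibitem[Kim05]{Kim}
I.~Kim, \emph{Affine action and Margulis invariant}, J. Funct. Anal. \textbf{219} (2005), 205--225.

\bibitem[Mar83]{Mar}
G.~A.~Margulis, \emph{Free completely discontinuous groups of affine transformations}, Dokl. Akad. Nauk SSSR \textbf{272} (1983), 785--788.

\bibitem[Sam24]{Sam}
A.~Sambarino, \emph{Asymptotic properties of infinitesimal characters and applications}, arXiv:2406.06250.

\bibitem[Smi22]{Smi}
I.~Smilga, \emph{Proper affine actions: a sufficient criterion}, Math. Ann. \textbf{382} (2022), 513--605.

\bibitem[Wei94]{Wei}
C.~A.~Weibel, \emph{An introduction to homological algebra}, Cambridge Stud. Adv. Math., vol.~38, Cambridge University Press, 1994.

\end{thebibliography}

\end{document}
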